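\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\sym}{\mathcal{S}}
\newcommand{\g}{{\diamond}}
\newcommand{\dd}{\mbox{\textup{-}}}
\newcommand{\axbc}{a\dd bc}
\newcommand{\axcb}{a\dd cb}
\newcommand{\abxc}{ab\dd c}
\newcommand{\acxb}{ac\dd b}
\newcommand{\bxac}{b\dd ac}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{porism}[theorem]{Porism}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Generalised pattern avoidance, one letter at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Claesson showed that six sets of generalised patterns of length three
  define families of permutations in one-to-one correspondence with set
  partitions, Dyck paths, non-overlapping partitions, involutions, and
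  Motzkin paths. We obtain all six correspondences from one short
  argument. When a permutation is built by inserting its letters in
  increasing order, an occurrence of a pattern can be recognised as soon
  as its second smallest letter is inserted. Each pattern therefore just
  forbids certain insertions, and it is enough to count the others. In
  particular, the Bessel numbers are reached without monotone partitions.
\end{abstract}

\maketitle\thispagestyle{empty}

\section{Introduction}

In a generalised pattern, as defined by Babson and Steingr\'{\i}msson
\cite{BS}, two letters with no dash between them have to be matched by
neighbouring letters of the permutation. The systematic study of
avoidance of such patterns began with Claesson \cite{Cl}; see \cite{St}
for a survey. His main result is the following, where $\sym_n(P)$ is the
set of permutations of $[n]=\{1,\ldots,n\}$ avoiding every pattern in $P$.

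\begin{theorem}[Claesson]\label{main}
  For every $n\geq 0$ and each row below, $\sym_n(P)$ is in one-to-one
  correspondence with the family named in that row.
  $$
  \begin{array}{c|l|l|l}
      & P & |\sym_n(P)| & \text{Family}\\ \hline
    1 & \axbc         & B_n   & \text{partitions of } [n]\\
    2 & \axcb         & B_n   & \text{partitions of } [n]\\
    3 & \bxac         & C_n   & \text{Dyck paths of length } 2n\\
    4 & \axbc,\ \abxc & B_n^* & \text{non-overlapping partitions of } [n]\\
    5 & \axbc,\ \axcb & I_n   & \text{involutions of } [n]\\
    6 & \axbc,\ \acxb & M_n   & \text{Motzkin paths of length } n
  \end{array}
  $$
\end{theorem}

The proof in \cite{Cl} takes the rows separately. Rows 1, 2 and 5 use
standard ways of writing partitions and involutions. Rows 3 and 6 use a
reduction to classical patterns and two recursive decompositions. Row 4,
the hardest, uses an auxiliary class, the monotone partitions, and two
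further bijections. Claesson and Mansour reproved rows 1--3 in terms of
increasing binary trees \cite{CM2}, referring to \cite{Cl} for rows 4--6.
They also deduced row 3 \cite{CM1} from a continued fraction of Clarke,
Steingr\'{\i}msson and Zeng \cite{CSZ}. Monotone partitions are still the
route to the numbers $B_n^*$ in recent work \cite[Theorem~4.4]{ZY}.

We replace these arguments by one construction and one four-line table
(Proposition~\ref{table}), from which every row is read off. Rows 1, 2
and 5 already had short proofs. The saving is that the other three rows,
and row 4 in particular, need no further argument about permutations.

The tools are classical, and we prove what we need of them. The
construction is a form of the bijection of Fran\c{c}on and Viennot
\cite{FV}, also known as the insertion encoding \cite{ALR}. The encodings
of partitions are due to Flajolet \cite{Fl} and to Flajolet and Schott
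\cite{FS}, and they also underlie Claesson's treatment of monotone
partitions. The coding of Dyck paths by pairs of steps is standard; see
\cite{DV}. It is well known that the labels in the Fran\c{c}on--Viennot
bijection count patterns such as $(\acxb)$; see \cite{CSZ,CM1}. The
closest earlier work that we know is by Barnabei, Bonetti, Castronuovo
and Silimbani \cite{BBCS}, who use a variant of that bijection to
describe what are, up to symmetry and the reduction to classical
patterns, the families of rows 3, 5 and 6. What we add is the observation
that all the patterns in the theorem, including $(\abxc)$, are conditions
on a single insertion, so that they can be treated at once and combined
freely. The resulting bijections themselves are not claimed to be new.

\section{Preliminaries}\label{prel}

We write permutations as words and denote the empty word by $\epsilon$. A
\emph{segment} of a word consists of letters in consecutive positions. An
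\emph{occurrence} in $\pi$ of a pattern of length three is a choice of
values $a<b<c$ that appear in $\pi$ in the order shown in the pattern,
and side by side wherever the pattern has no dash. Thus $1,3,4$ is an
occurrence of $(\axbc)$ in $15342$, but not of $(\abxc)$. A permutation
with no occurrence of a pattern \emph{avoids} it.

Each of our families will be encoded by the sequences of $n$ \emph{moves}
that lead from a fixed initial state of \emph{height} $0$ to some state
of height $0$. The family has \emph{profile} $(u_h,\ell_h,d_h)$ if the
moves available in any state of height $h$ consist of $u_h$ moves to
height $h+1$, $\ell_h$ moves to height $h$, and $d_h$ moves to height
$h-1$. Here $d_0=0$.

\emph{Two families with the same profile are in one-to-one
correspondence.} Indeed, number the moves of each of the three kinds in
every state. A sequence of moves in either family can then be copied in
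the other, by always making the move of the same kind and number.

We now list the profiles of the five families in Theorem~\ref{main},
writing $\chi=\min(h,1)$.

\subsection*{Set partitions}

The partitions of $[n]$ into non-empty blocks are counted by the Bell
number $B_n$. Build a partition by adding $t=1,\ldots,n$ in turn, and
call a block \emph{open} if it has been started and is to receive more
elements. The height is the number of open blocks. The element $t$ either
starts a new block or joins one of the $h$ open blocks, and its block is
then either left open or closed. The profile is $(1,\,1+h,\,h)$.

\subsection*{Non-overlapping partitions}

The Bessel number $B_n^*$ counts the partitions of $[n]$ in which no two
blocks satisfy
$$\min A<\min B<\max A<\max B.$$
These inequalities say that $A$ is closed while a block $B$, started
after $A$, is open. So the restriction is that, of the open blocks, only
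the newest may be closed. The profile is $(1,\,1+h,\,\chi)$.

\subsection*{Involutions}

The $I_n$ involutions of $[n]$ are, through their cycles, the partitions
with blocks of size at most two. An element that joins an open block must
therefore close it. The profile is $(1,\,1,\,h)$.

\subsection*{Motzkin paths}

The Motzkin number $M_n$ counts the paths of $n$ steps $u=+1$, $\ell=0$
and $d=-1$ that go from $0$ to $0$ and stay non-negative. With the steps
as moves, the profile is $(1,\,1,\,\chi)$.

\subsection*{Dyck paths}

The Catalan number $C_n$ counts the Motzkin paths of length $2n$ with no
step $\ell$. Take two steps as one move, and let level $2h$ have height
$h$. The moves $uu$ and $ud$ are always available, while $du$ and $dd$
are available when $h>0$. The profile is $(1,\,1+\chi,\,\chi)$.

\section{Four patterns and six moves}

Reversing permutations, or complementing them by $i\mapsto n+1-i$, acts
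in the same way on the patterns they avoid. The twelve patterns of length
three with one dash form three orbits, represented by $(\axbc)$,
$(\axcb)$ and $(\bxac)$, so rows 1--3 cover all twelve. The two
operations together turn $(\bxac)$ into $(\acxb)$. Hence we only need the
four patterns that begin with $a$:
$$\axbc,\qquad \axcb,\qquad \abxc,\qquad \acxb.$$

Let $\pi$ be a permutation of $[n]$ and let $0\leq t\leq n$. Replace each
maximal non-empty segment of letters greater than $t$ by a \emph{gap}
$\g$, and erase the first symbol if it is a gap. Call the result $\pi_t$.
For instance, $\pi=73285164$ has $\pi_4=32\g1\g4$. We have
$\pi_0=\epsilon$ and $\pi_n=\pi$, and in each $\pi_t$
\begin{equation}\label{gap}
  \text{every gap immediately follows a number.}
\end{equation}
The height of a word is its number of gaps. The $t$th move is to
$$
\text{prepend $t$ or $t\g$,}\quad\text{or to replace one gap by $t$,
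  $\g t$, $t\g$ or $\g t\g$.}
$$

\begin{lemma}\label{insertion}
  The map $\pi\mapsto(\pi_0,\ldots,\pi_n)$ is a bijection from the
  permutations of $[n]$ to the sequences of $n$ moves that lead from
  $\epsilon$ to a word without gaps.
\end{lemma}

\begin{proof}
  Let $\sigma t\tau$ be the maximal segment of $\pi$ that contains $t$
  and no smaller letter. If it begins $\pi$, then $\pi_t$ comes from
  $\pi_{t-1}$ by prepending $t$, followed by a gap if $\tau\neq\epsilon$.
  Otherwise the segment is a gap of $\pi_{t-1}$. In $\pi_t$ this gap has
  become $t$, preceded by a gap if $\sigma\neq\epsilon$ and followed by
  one if $\tau\neq\epsilon$.

  Conversely, let $\epsilon=w_0,w_1,\ldots,w_n$ be produced by moves,
  where $w_n$ has no gap and so is a permutation $\pi$. Moves preserve
  \eqref{gap}, so any gap next to $t$ in $w_t$ was written by the $t$th
  move. Thus $w_t$ determines that move and $w_{t-1}$: take $t$ with its
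  adjacent gaps, delete this segment if it begins the word, and replace
  it by one gap otherwise. Downward induction from $w_n=\pi_n$ gives
  $w_t=\pi_t$ for all $t$.
\end{proof}

\begin{proposition}\label{table}
  A permutation avoids one of the four patterns if and only if that
  pattern permits all of its moves. Here both prepending moves are always
  permitted, and the table shows which gap, in left-to-right order, may be
  replaced.
  $$
  \begin{array}{c|cccc}
          & \g\to t & \g\to\g t & \g\to t\g & \g\to\g t\g\\ \hline
    \axbc & \textup{any}   & \textup{any}  & \textup{none}  & \textup{none}\\
    \axcb & \textup{any}   & \textup{none} & \textup{any}   & \textup{none}\\
    \abxc & \textup{last}  & \textup{any}  & \textup{none}  & \textup{any}\\
    \acxb & \textup{first} & \textup{none} & \textup{first} & \textup{none}
  \end{array}
  $$
\end{proposition}

\begin{proof}
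  We look in $\pi_t$ for an occurrence with $b=t$. The candidates for $a$
  are the numbers other than $t$. The candidates for $c$ are the letters
  hidden in the gaps, since the erased initial segment precedes every
  possible $a$. By \eqref{gap}, such an occurrence exists precisely when
  \begin{itemize}
  \item for $(\axbc)$: $t$ is not the first symbol, and a gap immediately
    follows it;
  \item for $(\axcb)$: a gap immediately precedes $t$;
  \item for $(\abxc)$: a number immediately precedes $t$, and some gap
    lies to the right of $t$;
  \item for $(\acxb)$: some gap lies to the left of $t$.
  \end{itemize}
  None of these holds when $t$ is prepended. A gap that is replaced has a
  number immediately to its left and no gap immediately to its right, so
  the replacements for which the conditions fail are those in the table.
\end{proof}

\section{Permutations avoiding one or two of the patterns}

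\begin{proof}[Proof of Theorem~\ref{main}]
  By Lemma~\ref{insertion} and Proposition~\ref{table}, $\sym_n(P)$ is
  encoded by the moves that every pattern in $P$ permits. Prepending
  contributes $(1,1,0)$ to the profile, and the four columns of the table
  change the height by $-1$, $0$, $0$ and $+1$. At height $h$, the entry
  ``any'' gives $h$ moves, while ``first'' and ``last'' give $\chi$.
  Hence we have the following profiles.
  $$
  \begin{array}{l|l|l}
    P & \text{Profile} & \text{Family with this profile}\\ \hline
    \axbc         & (1,\,1+h,\,h)       & \text{partitions}\\
    \axcb         & (1,\,1+h,\,h)       & \text{partitions}\\
    \acxb         & (1,\,1+\chi,\,\chi) & \text{Dyck paths}\\
    \axbc,\ \abxc & (1,\,1+h,\,\chi)    & \text{non-overlapping partitions}\\
    \axbc,\ \axcb & (1,\,1,\,h)         & \text{involutions}\\
    \axbc,\ \acxb & (1,\,1,\,\chi)      & \text{Motzkin paths}
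  \end{array}
  $$
  By Section~\ref{prel}, each line gives a bijection. In the third line
  we compose it with reverse and complement to pass from $(\acxb)$ to
  $(\bxac)$.
\end{proof}

\begin{example}
  In row 4, match the $i$th newest open block with the $i$th gap from the
  left. The bijection is then this dictionary.
  $$
  \begin{array}{l|l}
    \text{Non-overlapping partition} & \text{Permutation}\\ \hline
    t\text{ is a singleton}
      & \text{prepend } t\\
    t\text{ starts a block and leaves it open}
      & \text{prepend } t\g\\
    t\text{ joins open block $i$ and leaves it open}
      & \text{replace gap $i$ by } \g t\\
    t\text{ joins and closes the newest open block}
      & \text{replace the last gap by } t
  \end{array}
  $$
  From $\{\{1,4,8\},\{2,5,6\},\{3\},\{7\}\}$ we obtain in turn
  $$
  1\g,\quad 2\g1\g,\quad 32\g1\g,\quad 32\g1\g4,\quad 32\g51\g4,\quad
  32\g5164,\quad 732\g5164,
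  $$
  and finally $73285164$, which avoids $(\axbc)$ and $(\abxc)$.
\end{example}

The refinements by left-to-right minima and descents given in \cite{Cl}
come from the same proof. A \emph{left-to-right minimum} is a letter with
no smaller letter before it, and a \emph{descent} is a segment $xy$ with
$x>y$.

\begin{porism}
  Let $n\geq 1$. The bijections can be chosen so that the number of
  left-to-right minima becomes the number of blocks in rows 1, 2 and 4,
  the number of cycles in row 5, and the number of returns to level $0$
  in row 3. In rows 2 and 5 this number exceeds the number of descents by
  one.
\end{porism}

\begin{proof}
  The left-to-right minima are the prepended letters. In rows 1, 2, 4 and
  5, match the two prepending moves with the two moves that start a
  block. If $\pi$ avoids $(\axcb)$, its left-to-right minima are its
  first letter and the smaller letters of its descents.

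  In row 3, reverse and complement turn the left-to-right minima into
  those letters $t$ of an $(\acxb)$-avoiding permutation $\pi$ that have
  no gap to their right in $\pi_t$. There is never a gap to the left of
  $t$ in $\pi_t$, so this means that $\pi_t$ has height $0$.
  Equivalently, the Dyck path is at level $0$ after $2t$ steps.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALR}
M.~H. Albert, S.~Linton and N.~Ru\v{s}kuc.
The insertion encoding of permutations.
\emph{Electron. J. Combin.}, 12:R47, 2005.

\bibitem{BS}
E.~Babson and E.~Steingr\'{\i}msson.
Generalized permutation patterns and a classification of the Mahonian
statistics.
\emph{S\'em. Lothar. Combin.}, 44:B44b, 2000.

\bibitem{BBCS}
M.~Barnabei, F.~Bonetti, N.~Castronuovo and M.~Silimbani.
Consecutive patterns in restricted permutations and involutions.
\emph{Discrete Math. Theor. Comput. Sci.}, 21(3), 2019. arXiv:1902.02213.

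\bibitem{Cl}
A.~Claesson.
Generalized pattern avoidance.
\emph{European J. Combin.}, 22(7):961--971, 2001. arXiv:math/0011235.

\bibitem{CM1}
A.~Claesson and T.~Mansour.
Counting occurrences of a pattern of type $(1,2)$ or $(2,1)$ in
permutations.
\emph{Adv. in Appl. Math.}, 29:293--310, 2002. arXiv:math/0110036.

\bibitem{CM2}
A.~Claesson and T.~Mansour.
Enumerating permutations avoiding a pair of Babson--Steingr\'{\i}msson
patterns.
\emph{Ars Combin.}, 77:17--31, 2005. arXiv:math/0107044.

\bibitem{CSZ}
R.~J. Clarke, E.~Steingr\'{\i}msson and J.~Zeng.
New Euler--Mahonian statistics on permutations and words.
\emph{Adv. in Appl. Math.}, 18(3):237--270, 1997.

\bibitem{DV}
M.-P. Delest and G.~Viennot.
Algebraic languages and polyominoes enumeration.
\emph{Theoret. Comput. Sci.}, 34:169--206, 1984.

\bibitem{Fl}
P.~Flajolet.
Combinatorial aspects of continued fractions.
\emph{Discrete Math.}, 32:125--161, 1980.

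\bibitem{FS}
P.~Flajolet and R.~Schott.
Non-overlapping partitions, continued fractions, Bessel functions and a
divergent series.
\emph{European J. Combin.}, 11:421--432, 1990.

\bibitem{FV}
J.~Fran\c{c}on and G.~Viennot.
Permutations selon leurs pics, creux, doubles mont\'ees et double
descentes, nombres d'Euler et nombres de Genocchi.
\emph{Discrete Math.}, 28:21--35, 1979.

\bibitem{St}
E.~Steingr\'{\i}msson.
Generalized permutation patterns --- a short survey.
arXiv:0801.2412, 2008.

\bibitem{ZY}
R.~D.~P. Zhou and X.~Yu.
Arrow-Wilf equivalences and enumerative results for short arrow patterns.
arXiv:2609.29392, 2026.

\end{thebibliography}

\end{document}
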